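\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cH}{H}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Q}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ra}{\rightarrow}
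\newcommand{\lra}{\longrightarrow}
\newcommand{\vare}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title[The fundamental module and quasi-homogeneity]
{The fundamental module and quasi-homogeneity\\ of surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cohen-Macaulay approximation, fundamental module, Zariski differentials, quasi-homogeneous singularity, residue, Lipman-Zariski conjecture}
\subjclass[2020]{Primary 13C14, 14B05; Secondary 13N15, 32S25, 32S65}

\begin{abstract}
Martsinkovsky conjectured in 1990 that a normal surface singularity is quasi-homogeneous if and only if its module of Zariski differentials is isomorphic to Auslander's fundamental module, the maximal Cohen-Macaulay approximation of the maximal ideal. We show that the conjecture is false, even for Gorenstein singularities. We prove it for every singularity which has a complete intersection as a finite cover unramified off the singular point. This includes all hypersurface singularities and all rational singularities.

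Both results come from a residue attached to a derivation. The counterexamples depend on a parameter. When the parameter is zero the tangent module is free, so we also obtain a short and explicit proof of the recently announced failure of the Lipman-Zariski conjecture.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The fundamental module of a normal surface singularity goes back to M.\ Auslander's work \cite{Aus} on almost split sequences. In this article we settle A.\ Martsinkovsky's conjecture that it detects quasi-homogeneity.

Let \((A,\m)\) be the local ring of a normal complex surface singularity with canonical module \(\omega_{A}\). The fundamental module \(E_{A}\) is the middle term of the non-split extension
\begin{equation}\label{eq.fund}
0\ra\omega_{A}\lra E_{A}\lra\m\ra0\,,
\end{equation}
which is the minimal maximal Cohen-Macaulay (MCM) approximation of \(\m\) in the sense of Auslander and R.-O.\ Buchweitz \cite{AB}. It has rank \(2\) and determinant \(\omega_{A}\). So has the module of Zariski differentials \(D_{A}=\Omega_{A}^{**}\). The two are linked by R.\ Ile's relative fundamental module \cite[Section 7]{Ile}, the flat MCM approximation of the ideal of the diagonal. Its fibre at the singular point is \(E_{A}\), while its restriction to the smooth part of the diagonal is the cotangent bundle. Martsinkovsky \cite{Ma1} conjectured that
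\begin{equation}\label{eq.conj}
D_{A}\cong E_{A}\quad\Longleftrightarrow\quad A\text{ is quasi-homogeneous.}
\end{equation}
This would be a module-theoretic counterpart of the characterisation of quasi-homogeneity by equality of the Milnor and Tjurina numbers, due to K.\ Saito \cite{Sai} for hypersurfaces and to J.\ Wahl \cite{Wah} for Gorenstein surfaces.

Martsinkovsky proved \eqref{eq.conj} for quotient singularities and for hypersurfaces of the form \(z^{n}+g(x,y)\), and he proved the implication from right to left for Gorenstein rings. For that implication see also J.\ Herzog \cite{Her} and Example \ref{ex.euler}. K.\ Behnke \cite{Beh} proved \eqref{eq.conj} for minimally elliptic singularities and for rational singularities satisfying a side condition. Y.\ Yoshino and K.\ Kato \cite{YK} studied the hypersurface case further. In \cite{Ma2} the conjecture was recast in any dimension as a comparison of the high syzygies of the residue field with those of the transpose of \(\Omega_{A}\); see also \cite{HM}. Wahl's numerical criterion has recently been extended to rational and \(\mathbb{Q}\)-Gorenstein singularities \cite{BPSS,PS}. As far as we know, the implication from left to right in \eqref{eq.conj} has remained open, also for hypersurfaces and for rational singularities.

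Our main result is that \emph{the conjecture is false, even for Gorenstein singularities}. In Theorem \ref{thm.main} we construct for each \(\vare\in\CC\) a normal Gorenstein surface singularity \(B=B_{\vare}\) which is not quasi-homogeneous, such that
\begin{equation}\label{eq.main}
D_{B}\cong E_{B}\ \text{ if }\vare\neq0\qquad\text{and}\qquad D_{B}\cong B^{\oplus2}\ \text{ if }\vare=0\,.
\end{equation}
The syzygy version fails with it; see Corollary \ref{cor.syz}. In the other direction we show that \emph{the conjecture holds for all complete intersections and all rational singularities}. More generally it holds whenever some finite cover, unramified off the singular point, is a complete intersection; see Theorem \ref{thm.ci} and Corollary \ref{cor.rat}.

The case \(\vare=0\) of \eqref{eq.main} contradicts the Lipman-Zariski conjecture, which asserts that a complex variety with locally free tangent sheaf is smooth. This consequence is not new. A counterexample was announced in September 2026 in \cite{OAI}, a preprint which we do not use. The Lipman-Zariski conjecture holds for complete intersections by R.\ K{\"a}llstr{\"o}m \cite{Kal}, in parallel with Theorem \ref{thm.ci}. M.\ Corr{\^e}a \cite{Cor} has shown that a counterexample needs an exceptional curve which is not invariant under the relevant foliation, and ours has one.

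The method is the same for both theorems. To a derivation \(\xi\) with an isolated zero we attach a linear functional \(R_{\xi}\colon A\ra\CC\), a residue of the kind introduced by R.\ Bott \cite{Bot}. Then \(D_{A}\cong E_{A}\) if and only if some \(R_{\xi}\) has kernel \(\m\); see Proposition \ref{prop.crit}. For a complete intersection a formula of D.\ Lehmann, M.\ Soares and T.\ Suwa \cite{LSS} provides a function with non-zero residue, and this function lies in \(\m\) unless \(A\) is quasi-homogeneous. In general there may be no such function. In Section \ref{sec.constr} we place three quadratic vector fields along a plane quartic curve, so that their residues cancel on every function in \(\m\). In Section \ref{sec.cover} we make the resulting singularity Gorenstein by a cyclic cover branched along integral curves of \(\xi\), an operation which preserves the criterion.

\section{Preliminaries}
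\subsection{Conventions}
A \emph{singularity} is the local ring \((A,\m)\) of a germ \((V,o)\) of a normal complex analytic surface. We put \(U=V\setminus\{o\}\) and shrink representatives when needed. The MCM \(A\)-modules are the reflexive ones. In particular \(D_{A}\), \(\omega_{A}\) and \(\Der(A)=D_{A}^{*}\) consist of the germs at \(o\) of holomorphic \(1\)-forms, \(2\)-forms and vector fields on \(U\). Since \(\Ext^{1}_{A}(\m,\omega_{A})\cong\CC\), every non-split extension of \(\m\) by \(\omega_{A}\) has middle term \(E_{A}\).

A singularity is \emph{quasi-homogeneous} if it is isomorphic to the analytic local ring at the vertex of a positively graded affine algebra. By \cite{Art} this property depends only on the completion. The same is true for the existence of an isomorphism \(D_{A}\cong E_{A}\). Hence it does not matter that \eqref{eq.conj} was first stated for complete rings. We need the following result of G.\ Scheja and H.\ Wiebe.

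\begin{thm}[\cite{SW}]\label{thm.SW}
Suppose a singularity \(A\) has a derivation which preserves \(\m\) and is not nilpotent on \(\m/\m^{2}\). Then \(A\) is quasi-homogeneous.
\end{thm}

\subsection{The residue of a derivation}
Call \(\xi\in\Der(A)\) \emph{isolated} if it has no zeros on \(U\). Contraction with \(\xi\) then gives an exact sequence \(0\ra\Omega_{U}^{2}\ra\Omega_{U}^{1}\ra\Q_{U}\ra0\), and on sections an exact sequence
\begin{equation}\label{eq.koszul}
0\ra\omega_{A}\lra D_{A}\lra I_{\xi}\ra0
\end{equation}
where \(I_{\xi}\subseteq A\) is an ideal of finite colength.

\begin{defn}
Let \(\xi\) be isolated. Choose \(g_{1},g_{2}\in\m\) such that \(\xi g_{1}\) and \(\xi g_{2}\) have no common zeros on \(U\), e.g.\ general linear combinations of generators of \(\m\). The \emph{residue} of \(\xi\) is the functional on \(A\) given by the Grothendieck residue
\[
R_{\xi}(h)=\Res\begin{bmatrix}h\,dg_{1}\wedge dg_{2}\\ \xi g_{1},\ \xi g_{2}\end{bmatrix}.
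\]
\end{defn}

\begin{lem}\label{lem.res}
Let \(\xi\) be an isolated derivation of \(A\).
\begin{enumerate}
\item[(i)] Let \(L\) be the link and \(\theta\) any smooth \((1,0)\)-form on \(U\) with \(\theta(\xi)=1\). Then \(h\,\theta\wedge d\theta\) is closed for \(h\in A\), and up to a universal sign
\[
R_{\xi}(h)=(2\pi\sqrt{-1})^{-2}\int_{L}h\,\theta\wedge d\theta\,.
\]
In particular \(R_{\xi}\) does not depend on \(g_{1}\) and \(g_{2}\).
\item[(ii)] \(I_{\xi}\) is the largest ideal contained in \(\ker R_{\xi}\).
\item[(iii)] Let \(A\subseteq B\) be a finite extension of singularities and suppose \(\xi\) extends to a derivation \(\tilde\xi\) of \(B\). Then \(\tilde\xi\) is isolated and \(R_{\tilde\xi}=R_{\xi}\circ\tr_{B/A}\).
\end{enumerate}
\end{lem}
\begin{proof}
(i) Locally let \(\alpha\) be a holomorphic \(1\)-form generating the annihilator of \(\xi\). Two choices \(\theta\) and \(\theta'\) differ by a smooth multiple of \(\alpha\). Locally there is a holomorphic choice, so \(\bar\partial\theta\) is divisible by \(\alpha\). As there are no forms of type \((3,0)\), we get
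\[
d(h\,\theta\wedge d\theta)=0\qquad\text{and}\qquad h\,\theta\wedge d\theta-h\,\theta'\wedge d\theta'=d(h\,\theta\wedge\theta')\,.
\]
So the integral is independent of \(\theta\). Suppose \(\theta=\chi\theta_{1}+(1-\chi)\theta_{2}\), where \(\chi\) is a cut-off function and the \(\theta_{k}\) are holomorphic with \(\theta_{k}(\xi)=1\). Then
\begin{equation}\label{eq.cech}
h\,\theta\wedge d\theta=d\chi\wedge h\,\theta_{1}\wedge\theta_{2}\,.
\end{equation}
For \(\theta_{k}=dg_{k}/\xi g_{k}\) Stokes' theorem turns the integral into the Grothendieck residue.

(ii) The connecting map \(A\ra\cH^{2}_{\m}(\omega_{A})\) has kernel \(I_{\xi}\), and it takes \(1\) to the {\v C}ech class of \(\pm\theta_{1}\wedge\theta_{2}\). By local duality the residue identifies \(\cH^{2}_{\m}(\omega_{A})\) with the continuous dual of \(A\). The class corresponds to \(\pm R_{\xi}\), whose annihilator is the largest ideal in \(\ker R_{\xi}\).

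(iii) Use the same \(g_{1}\) and \(g_{2}\) for \(B\), and change variables in the integral.
\end{proof}

\begin{prop}\label{prop.crit}
Let \(A\) be a singularity.
\begin{enumerate}
\item[(i)] \(D_{A}\cong E_{A}\) if and only if there is an isolated derivation \(\xi\) with \(\ker R_{\xi}=\m\).
\item[(ii)] If there is an isolated derivation \(\xi\) with \(R_{\xi}=0\), then \(D_{A}\cong A\oplus\omega_{A}\).
\end{enumerate}
In the situation of \textup{Lemma \ref{lem.res} (iii)} both conditions pass from \(\xi\) to \(\tilde\xi\).
\end{prop}
\begin{proof}
By Lemma \ref{lem.res} (ii) the two conditions say that \(I_{\xi}=\m\) and \(I_{\xi}=A\), respectively. In the second case \eqref{eq.koszul} splits. In the first it does not, since \(\m\) has depth \(1\), and hence \(D_{A}\cong E_{A}\). Conversely, an isomorphism \(D_{A}\cong E_{A}\) gives a map \(\xi\colon D_{A}\ra A\) with image \(\m\), and this is an isolated derivation. The last assertion holds because the trace maps \(\m_{B}\) into \(\m\) and \(1\) to a positive integer.
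\end{proof}

\begin{ex}\label{ex.euler}
Let \(A\) be quasi-homogeneous with Euler derivation \(\xi\). Then \(\m\subseteq I_{\xi}\). A homogeneous system of parameters \(g_{1},g_{2}\) of degrees \(d_{1},d_{2}\) gives
\[
R_{\xi}(1)=(d_{1}d_{2})^{-1}\dim A/(g_{1},g_{2})\neq0\,.
\]
Hence \(D_{A}\cong E_{A}\). This is the known half of \eqref{eq.conj}.
\end{ex}

\section{Complete intersections and rational singularities}
Let \(A=\CC\{z_{1},\dots,z_{n}\}/(F_{1},\dots,F_{n-2})\) be a minimally embedded complete intersection singularity with \(n\geq3\), and let \(\xi\) be an isolated derivation. Lift \(\xi\) to \(\CC\{z\}\), write \(\xi F_{j}=\sum_{k}H_{jk}F_{k}\), and put \(J=(\partial(\xi z_{j})/\partial z_{k})\). Let \(c_{\xi}\in A\) be the coefficient of \(t^{2}\) in \(\det(1+tJ)/\det(1+tH)\).

The vector field \(\xi\) induces a field without zeros along the boundary of the Milnor fibre. The total index of a continuous extension to the Milnor fibre is the GSV index \(\Ind(\xi)\). We use two formulas for it.
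\begin{enumerate}
\item[(a)] \(\Ind(\xi)=R_{\xi}(c_{\xi})\); see \cite{LSS} and \cite[Chapter 5]{BSS}.
\item[(b)] \(\Ind(\xi)\) is the Euler characteristic of the complex \(0\ra\Omega_{A}^{2}\ra\Omega_{A}^{1}\ra A\ra0\) of K{\"a}hler differentials, with the maps given by contraction with \(\xi\); see \cite{BEG}.
\end{enumerate}

\begin{lem}\label{lem.index}
With this notation \(R_{\xi}(c_{\xi})\geq\dim A/I_{\xi}\).
\end{lem}
\begin{proof}
The complex in (b) maps to \(0\ra\omega_{A}\ra D_{A}\ra A\ra0\), whose only homology is \(A/I_{\xi}\). The termwise kernels and cokernels have finite length and do not depend on \(\xi\). So the number \(\Ind(\xi)-\dim A/I_{\xi}\) is the same for all isolated derivations. By (a) it suffices to show that it is non-negative for one of them.

Let \(l\) be a general linear form, and let \(\xi_{0}(h)\) be the Jacobian determinant of \((F_{1},\dots,F_{n-2},l,h)\). Then \(\xi_{0}\) is isolated and tangent to all fibres of \(F\). Its zero scheme in \(\CC^{n}\) is determinantal of codimension \(2\). It is therefore Cohen-Macaulay, and finite and flat over the base of \(F\). Counting its points on the Milnor fibre gives
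\[
\Ind(\xi_{0})=\dim A/(\xi_{0}z_{1},\dots,\xi_{0}z_{n})\geq\dim A/I_{\xi_{0}}\,.\qedhere
\]
\end{proof}

\begin{thm}\label{thm.ci}
Let \(A\) be a singularity. Suppose there is a finite extension of singularities \(A\subseteq B\), unramified over \(U\), such that \(B\) is a complete intersection. Then \(D_{A}\cong E_{A}\) if and only if \(A\) is quasi-homogeneous.
\end{thm}
\begin{proof}
One implication is Example \ref{ex.euler}. Suppose \(D_{A}\cong E_{A}\) and choose \(\xi\) as in Proposition \ref{prop.crit}. It lifts to the unramified cover of \(U\), hence to a derivation \(\tilde\xi\) of \(B\), and \(\ker R_{\tilde\xi}=I_{\tilde\xi}=\m_{B}\). In particular \(\xi\) and \(\tilde\xi\) preserve the maximal ideals.

We claim that \(\tilde\xi\) is not nilpotent on \(\m_{B}/\m_{B}^{2}\). If \(B\) is regular, it is even surjective there. Otherwise present \(B\) as above and suppose \(\tilde\xi\) is nilpotent. Then \(J(o)\) is nilpotent and the lifted derivation is nilpotent on every \(\CC\{z\}/(z)^{k}\). By the Artin-Rees lemma it is nilpotent on \((F)/(z)(F)\), so \(H(o)\) is nilpotent too. Hence \(c_{\tilde\xi}\in\m_{B}\) and \(R_{\tilde\xi}(c_{\tilde\xi})=0\). This contradicts Lemma \ref{lem.index}.

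By the claim, the semisimple part of \(\tilde\xi\) is a non-zero derivation of the completion \(\hat{B}\). If \(\xi\) were nilpotent on \(\m/\m^{2}\), then \(\tilde\xi\) would be nilpotent on the image of \(A\) in each \(B/\m_{B}^{k}\), and the semisimple part would vanish on \(\hat{A}\). This is impossible, as the domain \(\hat{B}\) is finite over \(\hat{A}\). Now Theorem \ref{thm.SW} applies.
\end{proof}

\begin{cor}\label{cor.rat}
Martinskovsky's conjecture \eqref{eq.conj} holds for all complete intersection singularities and for all rational singularities.
\end{cor}
\begin{proof}
For a complete intersection take \(B=A\). The link of a rational singularity has finite first homology group. By a theorem of T.\ Okuma \cite{Oku}, the singularity \(B\) determined by its universal abelian cover is a complete intersection.
\end{proof}

\begin{rem}
The proof uses that \(D_{A}\) is itself MCM. It does not decide the version in \cite{Ma2,HM} for complete intersections of dimension at least three.
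\end{rem}

\section{A derivation whose residue vanishes on the maximal ideal}\label{sec.constr}
Fix \(\vare\in\CC\). The index \(i\) always runs over \(1,2,3\), and we drop it in local computations. Put
\[
\mathbf{1}=(1,1,1),\qquad\mathbf{p}=(p_{1},p_{2},p_{3})=\Bigl(\frac{60}{59},\,1,\,\frac{60}{61}\Bigr),\qquad\phi(t)=\prod_{i}(t-p_{i})\,.
\]
The particular values of the \(p_{i}\) only matter in Section \ref{sec.cover}. Define \(r_{i}\) and \(\kappa_{i}\) by
\begin{equation}\label{eq.r}
p_{i}^{2}+9r_{i}=\tfrac13\phi'(p_{i})\qquad\text{and}\qquad\kappa_{i}=-9/\phi'(p_{i})\,.
\end{equation}
The polynomial \(\frac13\phi'(t)-t^{2}\) has degree at most \(1\). Together with Lagrange interpolation this gives
\begin{equation}\label{eq.lagr}
\mathbf{r}=(r_{i})\in\langle\mathbf{1},\mathbf{p}\rangle\qquad\text{and}\qquad\sum_{i}\kappa_{i}=\sum_{i}\kappa_{i}p_{i}=0\,.
\end{equation}

\subsection{The curve}
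Let \(C\) be the smooth plane quartic with affine equation
\[
\Phi(s,t):=s\prod_{i}(t-p_{i}s)=1\,.
\]
It has genus \(3\). Its points at infinity are the points \(P_{i}\) where \(t/s=p_{i}\), and a point \(P_{0}\) where \(t\) has a simple pole and \(s\) a triple zero. Put \(T=P_{1}+P_{2}+P_{3}\) and \(C^{\circ}=C\setminus T\). We use \(y=1/s\) as local coordinate at \(P_{1}\), \(P_{2}\) and \(P_{3}\). For \(j\geq0\) let \(\Lambda_{j}\subseteq\CC^{3}\) be the image of \(\cH^{0}(C,\Q(jT))\) under the map which takes the three coefficients of \(y^{-j}\).

\begin{lem}\label{lem.curve}
\(\Lambda_{0}=\Lambda_{1}=\langle\mathbf{1}\rangle\), \(\Lambda_{2}=\langle\mathbf{1},\mathbf{p}\rangle\) and \(\Lambda_{j}=\CC^{3}\) for \(j\geq3\).
\end{lem}
\begin{proof}
The functions \(s^{j}\) (\(j\geq0\)), \(s^{j-1}t\) (\(j\geq2\)) and \(s^{j-2}t^{2}\) (\(j\geq3\)) are regular on \(C^{\circ}\). Their leading coefficients at \(P_{i}\) are \(1\), \(p_{i}\) and \(p_{i}^{2}\). So the \(\Lambda_{j}\) are at least as large as stated.

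The form \(\beta=ds/\Phi_{t}\) is holomorphic on \(C\), and so are \(s\beta\) and \(t\beta\). At \(P_{i}\) we have \(9\beta=(\kappa_{i}y+O(y^{2}))dy\). The residue theorem gives \(\sum\kappa_{i}\lambda_{i}=0\) for \((\lambda_{i})\in\Lambda_{2}\), and \(\sum\kappa_{i}\lambda_{i}=\sum\kappa_{i}p_{i}\lambda_{i}=0\) for \((\lambda_{i})\in\Lambda_{1}\). Hence \(\dim\Lambda_{2}\leq2\) and \(\dim\Lambda_{1}\leq1\).
\end{proof}

\subsection{The local models}
Let \(W\subset\CC^{3}\) be the surface \(xv=f^{3}\), considered near the origin, and let \(Z\subset W\) be the curve \(x=f=0\). On \(W\setminus Z=\{x\neq0\}\) we have coordinates \((f,x)\), and on \(\{v\neq0\}\) we have coordinates \((f,v)\). Define derivations \(\eta_{i}\) of \(\Q_{W}\) by
\begin{equation}\label{eq.eta}
\eta_{i}f=f^{2}+r_{i}x^{2},\qquad\eta_{i}x=x(3f+p_{i}x),\qquad\eta_{i}v=3r_{i}xf^{2}-p_{i}f^{3}\,.
\end{equation}
They have no zeros outside \(Z\), since \(p_{i}^{2}+9r_{i}\neq0\). With \((\vare_{1},\vare_{2},\vare_{3})=(\vare,0,0)\) put
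\[
u_{i}=1+\vare_{i}x^{2}\qquad\text{and}\qquad\xi_{i}=u_{i}^{-1}\eta_{i}\,.
\]

We straighten \(\xi_{i}\) along \(Z\setminus\{0\}\). Put \(z=x/f=f^{2}/v\) and \(q(z)=2+pz-rz^{2}\). Then
\[
\eta f=f^{2}(1+rz^{2}),\qquad\eta z=fzq(z),\qquad\eta v=fvz(3rz-p)\,.
\]
Let \(a\), \(b\) and \(c\) be the power series in \(z\) determined by
\[
zqa'-(1+rz^{2})a=-1,\qquad zqb'+(1+rz^{2})b=z^{2},\qquad qc'=(p-3rz)c
\]
and \(c(0)=1\). The first two equations are solved recursively since \(2k\mp1\neq0\) for all integers \(k\). The solutions converge since the equations have a regular singularity at \(0\). We have
\begin{equation}\label{eq.ac}
a=1+\tfrac{r}{3}z^{2}+O(z^{3})\qquad\text{and}\qquad c=1+\tfrac{p}{2}z+O(z^{2})\,.
\end{equation}
The three equations say that \(\eta(a/f)=-1\), \(\eta(fb)=x^{2}\) and \(\eta(vc)=0\). Hence the functions
\begin{equation}\label{eq.coord}
\tau=\frac{f}{a(z)-\vare_{i}f^{2}b(z)}\qquad\text{and}\qquad y=v\,c(z)
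\end{equation}
satisfy \(\xi_{i}\tau=\tau^{2}\) and \(\xi_{i}y=0\). Along \(Z\setminus\{0\}\) we have \(\tau=f+O(f^{2})\) and \(y=v+O(f)\). So \((\tau,y)\) are coordinates on a neighbourhood of \(Z\setminus\{0\}\), and in these coordinates \(\xi_{i}=\tau^{2}\partial_{\tau}\).

We compare the two coordinate systems in the ring
\[
\cS=\CC\{f,v,z\}/(zv-f^{2})\supset\Q_{W,0}\,.
\]
Its elements are series in the monomials \(f^{n}v^{k}\) with \(n\geq0\) and \(n+2k\geq0\). We call \(n+2k\) the \emph{degree}. Thus \(z\) has degree \(0\), both \(f\) and \(x\) have degree \(1\), and \(v\) has degree \(2\). Let \(\cS_{d}\) be the ideal of series all of whose terms have degree at least \(d\).

Put \(\zeta=\tau^{2}/y\). The elements \(\tau,y,\zeta\) are unit multiples of \(f,v,z\). So the elements of \(\cS\) can equally well be expanded in the monomials \(\tau^{n}y^{k}\), and this gives the same ideals \(\cS_{d}\). Moreover, by \eqref{eq.coord}:
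\begin{enumerate}
\item[(\(*\))] A series which is homogeneous of degree \(d\) in \((\tau,y)\) is congruent modulo \(\cS_{d+2}\) to a series which is homogeneous of degree \(d\) in \((f,v)\). The latter is obtained by substituting \(\tau=f/a\), \(y=vc\) and \(\zeta=z/(a^{2}c)\).
\end{enumerate}

We shall work with triples in \(\cS^{\oplus3}\), using the \(i\)th model in the \(i\)th entry. Consider the ring
\[
\cR=\Bigl\{\sum_{j\geq0}\boldsymbol{\lambda}_{j}z^{j}\in\CC\{z\}^{\oplus3}\;\Bigm|\;\boldsymbol{\lambda}_{j}\in\Lambda_{j}\text{ for all }j\Bigr\}.
\]
By \eqref{eq.lagr}, \eqref{eq.ac} and Lemma \ref{lem.curve} the triple \((a_{i})\) is a unit in \(\cR\). The substitution \(z\mapsto z/(a_{i}^{2}c_{i})\) keeps \(\boldsymbol{\lambda}_{0}\) and \(\boldsymbol{\lambda}_{1}\) and adds a multiple of \(\mathbf{p}\) to \(\boldsymbol{\lambda}_{2}\). Hence it maps \(\cR\) onto \(\cR\).

\subsection{The surface and the residue}
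Take a neighbourhood of \(C^{\circ}\times\{0\}\) in \(C^{\circ}\times\CC\), with coordinate \(\tau\) on \(\CC\). For each \(i\) glue a copy of \(W\) to it by \eqref{eq.coord}, so that a punctured disc in \(Z\) is identified with a punctured disc around \(P_{i}\). We obtain the germ \(X\) of a normal surface along the curve \(C\). (A Hausdorff representative is obtained by gluing over annuli and shrinking.) The vector fields \(\tau^{2}\partial_{\tau}\) and \(\xi_{i}\) glue to a vector field \(\xi\) on \(X\) with no zeros outside \(C\).

The sheaf \(\Q_{X}(-3C)\) is invertible, generated by \(x\) at \(P_{i}\) and by \(\tau^{3}\) elsewhere. Since \(\tau^{3}/x=v\) on \(Z\), its restriction to \(C\) has degree \(3\). So \(C^{2}=-1\), and the preimage of \(C\) in a resolution of \(X\) is negative definite. By Grauert's criterion \cite{Gra} there is a contraction
\[
\pi\colon(X,C)\lra(V,o)
\]
to a normal surface germ, and \(\Q_{X}(-3C)\) is \(\pi\)-ample. Put \(A=A_{\vare}=\Q_{V,o}\). Then \(\xi\) is an isolated derivation of \(A\).

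\begin{lem}\label{lem.quad}
Let \(h\in\m\). There are \(\alpha_{0},\alpha_{1}\in\CC\) and \((\lambda_{i})\in\Lambda_{2}\) such that for each \(i\) the part of degree \(2\) in the \((f,v)\)-expansion of \(h\) at \(P_{i}\) is \(f^{2}(\alpha_{0}+\alpha_{1}z+\lambda_{i}z^{2})\).
\end{lem}
\begin{proof}
Along \(C^{\circ}\) write \(h=\sum_{n\geq1}g_{n}\tau^{n}\) with \(g_{n}\) holomorphic on \(C^{\circ}\). At \(P_{i}\) the germ of \(h\) lies in \(\cS_{1}\). So \(g_{n}\) is meromorphic on \(C\), with poles of order at most \((n-1)/2\). In particular \(g_{2j+2}\in\cH^{0}(C,\Q(jT))\). The terms of degree \(2\) in \((\tau,y)\) therefore form a triple \(\tau^{2}\sum_{j\geq0}\boldsymbol{\lambda}_{j}\zeta^{j}\) with \(\boldsymbol{\lambda}_{j}\in\Lambda_{j}\). By (\(*\)) and the properties of \(\cR\), the terms of degree \(2\) in \((f,v)\) form an element of \(f^{2}\cR\). Since \(h\) is holomorphic on \(W\), each entry is a linear combination of \(v\), \(f^{2}\), \(fx\) and \(x^{2}\). The claim follows from Lemma \ref{lem.curve}.
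\end{proof}

\begin{prop}\label{prop.residue}
\(R_{\xi}(\m)=0\) and \(R_{\xi}(1)=\pm2\kappa_{1}\vare\).
\end{prop}
\begin{proof}
The form \(\theta^{\circ}=d\tau/\tau^{2}\) takes the value \(1\) on \(\xi\). By \eqref{eq.r} and \eqref{eq.eta} so does
\[
\theta_{i}=u_{i}\kappa_{i}x^{-3}\bigl((f-\tfrac13p_{i}x)\,dx-3x\,df\bigr),
\]
which is holomorphic on \(W\setminus Z\). Patch \(\theta^{\circ}\) with the \(\theta_{i}\) by a cut-off function of \(|v|\). Represent the link by the boundary of a thin neighbourhood of \(C\), chosen so that \(|f|\) is constant on it where the patching takes place. By Lemma \ref{lem.res} (i) and \eqref{eq.cech},
\[
R_{\xi}(h)=\pm(2\pi\sqrt{-1})^{-2}\sum_{i}\int h\,\theta^{\circ}\wedge\theta_{i}\,.
\]
Here the three integrals are over the same oriented torus in \(W\), on which \(|f|\) and \(|z|\) are small constants.

Put \(\theta'=df/\xi f=u\,df/(f^{2}(1+rz^{2}))\). The forms \(\theta^{\circ}-\theta'\) and \(\theta_{i}-\theta'\) are proportional, so \(\theta^{\circ}\wedge\theta_{i}=\theta'\wedge\theta_{i}+\theta^{\circ}\wedge\theta'\). Since \(\tau/f\) is a unit in \(\CC\{f,z\}\), this reads
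\[
\theta^{\circ}\wedge\theta_{i}=\biggl(\frac{\kappa_{i}(1+\vare_{i}f^{2}z^{2})^{2}(1-\frac13p_{i}z)}{f^{2}z^{2}(1+r_{i}z^{2})}+\frac{z\,N_{i}(f,z)}{f^{2}}\biggr)\frac{df}{f}\wedge\frac{dz}{z}
\]
with \(N_{i}\in\CC\{f,z\}\). We have to multiply the bracket by \(h\) and take the constant term of the Laurent expansion in \((f,z)\). Note that the degree of a monomial in \((f,z)\) is the exponent of \(f\).

For \(h=1\) the constant term is \(2\kappa_{i}\vare_{i}\). Let \(h\in\m\). Its terms of degree at least \(3\) do not contribute. Its terms of degree \(1\) are multiples of \(f\) and \(fz\), and they do not contribute either. By Lemma \ref{lem.quad} we are left with
\begin{equation}\label{eq.sum}
R_{\xi}(h)=\pm\sum_{i}\kappa_{i}\bigl(\lambda_{i}-\tfrac13\alpha_{1}p_{i}-\alpha_{0}r_{i}\bigr).
\end{equation}
This is zero by \eqref{eq.lagr}, because \((\lambda_{i})\), \(\mathbf{p}\) and \(\mathbf{r}\) all lie in \(\langle\mathbf{1},\mathbf{p}\rangle\).
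\end{proof}

\begin{rem}
The Jacobian determinant of \(\eta_{i}\) in the coordinates \((f,x)\) is \(6f^{2}+4p_{i}fx-6r_{i}x^{2}\). These three quadrics would make each summand in \eqref{eq.sum} equal to \(4\), and so play the role of the function \(c_{\xi}\) in Lemma \ref{lem.index}. They do not come from a function on \(V\), since \(\mathbf{p}\notin\Lambda_{1}\).
\end{rem}

\section{The Gorenstein cover}\label{sec.cover}
We keep the notation of Section \ref{sec.constr}. We first find a \(\xi\)-invariant boundary \(\Delta\) with standard coefficients such that \(K_{V}+\Delta\) is torsion. Then we take the usual index one cover of the pair.

Put \(M=31/3\) and
\[
(\delta_{1},\delta_{2},\delta_{3})=\Bigl(\frac12,\frac13,\frac16\Bigr),\qquad(m_{1},m_{2},m_{3})=\Bigl(\frac{34}{9},\frac{33}{9},\frac{32}{9}\Bigr).
\]
These numbers satisfy
\begin{equation}\label{eq.num}
3m_{i}-2\delta_{i}=M\qquad\text{and}\qquad(m_{i}-\delta_{i})p_{i}=\tfrac{10}{3}\qquad\text{for all }i\,.
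\end{equation}

Let \(\rho_{i}=2f^{2}+p_{i}fx-r_{i}x^{2}=f^{2}q_{i}(z)\). From \eqref{eq.eta} we get
\begin{equation}\label{eq.rho}
\eta_{i}\rho_{i}=(2f+p_{i}x)\rho_{i}\,.
\end{equation}
The discriminant of \(\rho_{i}\) is \((3p_{i}^{2}+8\phi'(p_{i}))/27\), which is non-zero since \(|\phi'(p_{i})|<1/800\). Let \(G_{i}\subset X\) be the closure of \(\{\rho_{i}=0,\,x\neq0\}\) in the \(i\)th copy of \(W\). It consists of two smooth \(\xi\)-invariant branches of the form \(f=\mu x\), \(v=\mu^{3}x^{2}\). They meet each other, and \(C\), only at \(P_{i}\).

The divisor \(50P_{1}+48P_{2}+46P_{3}-18K_{C}\) has degree \(72\). Since the Jacobian of \(C\) is a divisible group, this divisor is linearly equivalent to \(9Q\) for some \(Q\) of degree \(8\). The system \(|Q|\) has no base points, so we can take \(Q=Q_{1}+\dots+Q_{8}\) with distinct points \(Q_{k}\in C^{\circ}\). Hence there is a multivalued \(1\)-form \(\gamma\) on \(C\), with \(\gamma^{18}\) rational, whose divisor is
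\[
\sum_{i}(m_{i}-1)P_{i}-\tfrac12\sum_{k}Q_{k}\,.
\]
Let \(F_{k}\subset X\) be the germ of the \(\xi\)-invariant curve \(\{Q_{k}\}\times\CC\) and define
\[
\Delta=\sum_{i}(1-\delta_{i})G_{i}+\tfrac12\sum_{k}F_{k}\,.
\]

We regard \(\Q_{X}\) as a sheaf on the topological space \(C\). A triple in \(\cS^{\oplus3}\) is a {\v C}ech cocycle for the cover of \(C\) by \(C^{\circ}\) and three small discs. So it has a class in \(\cH^{1}(C,\Q_{X})=(R^{1}\pi_{*}\Q_{X})_{o}\).

\begin{lem}\label{lem.H1}
Every triple in \(\cK:=\cR+\cS_{2}^{\oplus3}\) has class zero.
\end{lem}
\begin{proof}
By (\(*\)), \(\cK\) consists of the triples which are congruent modulo \(\cS_{2}^{\oplus3}\) to a series \(\sum\boldsymbol{\lambda}_{j}\zeta^{j}\) with \(\boldsymbol{\lambda}_{j}\in\Lambda_{j}\). Suppose \(\psi\in\cK\) has order at least \(n\geq0\) in \(\tau\). We raise the order by subtracting coboundaries which lie in \(\cK\).

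Let \((k_{i}(y))\) be the coefficient of \(\tau^{n}\) in \(\psi\). If it is non-zero, let \(y^{-j}\), with \(j\in\mathbb{Z}\), be the lowest power which occurs in it. Then \(n=2j\) or \(n\geq2j+2\).

Suppose \(n=2j\) or \(j\geq3\). Then the coefficient of \(y^{-j}\) lies in \(\Lambda_{j}\), so it is the leading coefficient of some \(g\in\cH^{0}(C,\Q(jT))\). The function \(g\tau^{n}\) is holomorphic along \(C^{\circ}\). Its terms have degrees \(n-2j,\,n-2j+2,\dots\), and it lies in \(\cK\). Subtracting it lowers \(j\).

After finitely many such steps we have \(j\leq2\) and \(n\geq2j+2\), hence \(n\geq3j\). Since \(f^{3}/v=x\), the function \(f^{n}k_{i}(v)\) is then holomorphic at \(P_{i}\). It lies in \(\cS_{2}\), and its expansion in \(\tau\) starts with \(k_{i}(y)\tau^{n}\). Subtracting these three functions leaves a triple in \(\cK\) of order at least \(n+1\).

So the class of any \(\psi\in\cK\) comes from \(\cH^{1}(C,\Q_{X}(-3n\,C))\) for every \(n\). This group vanishes for large \(n\), since \(\Q_{X}(-3C)\) is \(\pi\)-ample.
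\end{proof}

\begin{prop}\label{prop.form}
There is a multivalued \(2\)-form \(\sigma\) on \(X\), with \(\sigma^{18}\) meromorphic, whose divisor is \(-\Delta-(M+2)C\).
\end{prop}
\begin{proof}
Consider
\[
\sigma^{\circ}=\tau^{-M-2}d\tau\wedge\gamma\qquad\text{and}\qquad\sigma_{i}=x^{-m_{i}-1}\rho_{i}^{\delta_{i}-1}df\wedge dx\,.
\]
Their \(18\)th powers are single-valued. By \eqref{eq.num} we have, up to a constant factor,
\begin{equation}\label{eq.sigma}
\sigma_{i}=f^{-M-2}v^{m_{i}-1}q_{i}(z)^{\delta_{i}-1}df\wedge dv\,.
\end{equation}
So \(\sigma^{\circ}\) has the required divisor along \(C^{\circ}\), and \(\sigma_{i}\) has it near \(P_{i}\).

At \(P_{i}\) the form \(\gamma\) is \(y^{m_{i}-1}dy\) times a unit. The elements \(\tau/f\) and \(y/v\) are units in \(\cS\), and hence so is the ratio of \(d\log\tau\wedge d\log y\) to \(d\log f\wedge d\log v\). After rescaling \(\sigma_{i}\) by a constant, \eqref{eq.sigma} therefore gives
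\[
\sigma_{i}=e^{\psi_{i}}\sigma^{\circ}
\]
with \(\psi_{i}\) in the maximal ideal of \(\cS\). The invertible sheaf \(\Q_{X}(18(K_{X}+\Delta+(M+2)C))\) has transition functions \(e^{18\psi_{i}}\), and we have to show that it is trivial. By Lemma \ref{lem.H1} it suffices to show that \(\psi=(\psi_{i})\) lies in \(\cK\).

We compute divergences. Clearly \(\dv_{\sigma^{\circ}}\xi=-M\tau\). By \eqref{eq.eta}, \eqref{eq.rho} and \eqref{eq.num},
\begin{align*}
\dv_{\sigma_{i}}\eta_{i}&=(5f+2p_{i}x)-(m_{i}+1)(3f+p_{i}x)+(\delta_{i}-1)(2f+p_{i}x)\\
&=-Mf-\tfrac{10}{3}x\,.
\end{align*}
Replacing \(\eta_{i}\) by \(\xi_{i}\) changes this by an element of \(f\cS_{2}\). Since \(\dv_{\sigma_{i}}\xi-\dv_{\sigma^{\circ}}\xi=\xi\psi_{i}=\tau^{2}\partial_{\tau}\psi_{i}\), we get
\[
\tau\partial_{\tau}\psi_{i}\equiv M-\bigl(M+\tfrac{10}{3}z\bigr)a_{i}(z)\pmod{\cS_{2}}\,.
\]
The right hand sides form an element of \(\cR\) without constant term. Modulo \(\cS_{2}^{\oplus3}\) it equals \(\sum_{j\geq1}\boldsymbol{\lambda}_{j}\zeta^{j}\) with \(\boldsymbol{\lambda}_{j}\in\Lambda_{j}\). The operator \(\tau\partial_{\tau}\) multiplies \(\tau^{n}y^{k}\) by \(n\), and the only monomial of degree at most \(1\) with \(n=0\) is \(1\). Hence \(\psi\equiv\sum_{j\geq1}\boldsymbol{\lambda}_{j}\zeta^{j}/(2j)\) modulo \(\cS_{2}^{\oplus3}\), and \(\psi\in\cK\).
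\end{proof}

Choose a non-zero \(\sigma_{0}\in\omega_{A}\). Then \((\sigma/\sigma_{0})^{18}\) lies in the field of fractions of \(A\). Let \(B_{\vare}\) be the integral closure of \(A=A_{\vare}\) in the cyclic field extension generated by \(\sigma/\sigma_{0}\). Since \(A\) is henselian, \(B_{\vare}\) is the local ring of a normal surface germ \(\tilde{V}\), which is finite over \(V\).

\begin{thm}\label{thm.main}
For every \(\vare\in\CC\) the ring \(B=B_{\vare}\) is a normal Gorenstein surface singularity which is not quasi-homogeneous, and in particular not regular. Moreover\textup{:}
\begin{enumerate}
\item[(i)] If \(\vare\neq0\), then \(D_{B}\) is isomorphic to the fundamental module \(E_{B}\).
\item[(ii)] If \(\vare=0\), then \(D_{B}\) and \(\Der(B)\) are free.
\end{enumerate}
\end{thm}
\begin{proof}
On \(U=X\setminus C\) the components of \(\Delta\) are smooth and disjoint, and the cover is unramified outside them. Near a point of a component with coefficient \(1-1/e\), choose coordinates \((w,w')\) such that the component is \(w=0\). There \(\sigma\) is a unit times \(w^{1/e-1}dw\wedge dw'\). So the cover is locally given by \(w=\tilde{w}^{e}\), and \(\sigma\) pulls back to a unit times \(d\tilde{w}\wedge dw'\). Hence \(\sigma\) is a holomorphic \(2\)-form without zeros on \(\tilde{V}\setminus\{o\}\). It generates \(\omega_{B}\), and \(B\) is Gorenstein.

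The components of \(\Delta\) are \(\xi\)-invariant, so \(\xi\tilde{w}=\tilde{w}\,\xi w/(ew)\) is holomorphic. Thus \(\xi\) extends to a derivation of \(B\). Now (i) and (ii) follow from Propositions \ref{prop.residue} and \ref{prop.crit}.

Suppose \(B\) is quasi-homogeneous. By \cite{OW} it has a resolution in which all exceptional curves except the central one are rational. The Euler vector field vanishes along the central curve and acts on its conormal bundle by a non-zero constant. Let \(\tilde{X}\) be the normalisation of \(X\) in the cover. Each component of the preimage of \(C\) in \(\tilde{X}\) has genus at least \(3\). So this preimage is irreducible and is the central curve.

The average of the Euler field over the Galois group behaves in the same way along the central curve. It descends to a vector field \(\nu\) on \(X\). This field vanishes along \(C\) and acts on the conormal bundle of \(C^{\circ}\) by a non-zero constant. It is also tangent to the branch curve \(G_{1}\), because an invariant vector field is tangent to the ramification locus.

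Pull \(\nu\) back along the map \(\CC^{2}\ra W\) at \(P_{1}\) given by \((x,v,f)=(w_{1}^{3},w_{2}^{3},w_{1}w_{2})\), which is unramified off the origin. We get a holomorphic vector field \(w_{1}\nu'\) with \((\nu'w_{1})(0)\neq0\). So \(\nu'\) has only one invariant branch through the origin. But the preimage of \(G_{1}\) consists of two invariant branches \(w_{2}=\mu w_{1}^{2}\). This contradiction finishes the proof.
\end{proof}

The syzygy version of the conjecture fails for the same rings. Let \(\Tr\) denote the Auslander transpose.

\begin{cor}\label{cor.syz}
Let \(B\) be either a quasi-homogeneous Gorenstein singularity or one of the rings \(B_{\vare}\) with \(\vare\neq0\). Then, up to free summands,
\[
\Syz^{B}_{j+2}(\Tr\Omega_{B})\cong\Syz^{B}_{j+1}(B/\m_{B})\qquad\text{for all }j\geq1\,.
\]
In particular these isomorphisms do not characterise quasi-homogeneity among isolated Gorenstein singularities.
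\end{cor}
\begin{proof}
Up to free summands \(\Syz^{B}_{2}(\Tr\Omega_{B})\) is \(\Der(B)\). Contraction with a generator of \(\omega_{B}\) gives \(\Der(B)\cong D_{B}\), and \(D_{B}\cong E_{B}\) by Example \ref{ex.euler} or Theorem \ref{thm.main}. Since \(\omega_{B}\) is free, \eqref{eq.fund} shows that \(E_{B}\) and \(\m_{B}\) have the same \(j\)th syzygy up to free summands for \(j\geq1\).
\end{proof}

\end{document}
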